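\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\floatname{algorithm}{Pseudocode}

\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}
\newcommand{\sites}{\mathbb{F}}
\newcommand{\clients}{\mathbb{C}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\barN}{\overline{N}}
\newcommand{\hatx}{\hat{x}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\RCUT}{\mbox{\rm RCUT}}
\newcommand{\RAUG}{\mbox{\rm RAUG}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Constant-Ratio Algorithms for the\\ Reliable Facility Location Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Reliable Facility Location problem (RFL) extends metric
Uncapacitated Facility Location to facilities that may break down. A
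facility at site $i$ costs $f_i$ and fails with probability $p_i$,
independently of the others. Once the failures are known, each client
uses the nearest surviving facility or pays a penalty. We wish to
minimize the opening cost plus the expected service cost. To our
knowledge, constant approximation ratios have so far been obtained only
when the failure probability does not depend on the site.

We give a deterministic $2.63$-approximation algorithm for arbitrary
failure probabilities. With an additional cardinality or knapsack
constraint, which covers the reliable $k$-median problem, we obtain ratio
$9.29$. One of our steps resembles the adaptive partitioning that Yan and
Chrobak developed for fault-tolerant facility placement. We split each
client into demands, one for each distance, and partition the instance
according to a guess of how likely each demand is to find no working
facility. This produces an instance on a tree, which we solve by dynamic
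programming. Its solution is either good for the original instance or
yields a linear inequality that refutes the guess.
\end{abstract}

\noindent\emph{Keywords:} Facility Location, Reliability, Approximation Algorithms

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

An instance of the \emph{Reliable Facility Location} problem (RFL)
consists of a set $\sites$ of $n$ \emph{sites} and a set $\clients$ of
\emph{clients}, located in a common metric space. The distance between
site $i$ and client $j$ is $d_{ij}$, and distinct points may be at
distance zero. Site $i$ has an opening cost $f_i\ge0$ and a \emph{failure
probability} $p_i\in[0,1]$. Client $j$ has a weight $w_j\ge0$ and a
finite \emph{penalty} $\pi_j\ge0$. All numbers are rational and given in
binary. We open facilities at a set $S\subseteq\sites$, after which each
$i\in S$ fails with probability $p_i$, independently. Let $\widetilde S$
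be the set of survivors. The objective is to minimize
$\cost(S)=f(S)+C(S)$, where
\[
 f(S)=\sum_{i\in S}f_i,\qquad
 C(S)=\sum_{j\in\clients}w_j\,
   \Exp\bigl[\min\{\pi_j,\,d(j,\widetilde S)\}\bigr],
\]
and $d(j,\widetilde S)$ is the distance from $j$ to the nearest survivor,
or $\infty$ if there is none. In the \emph{budgeted} version each site
also has a size $b_i\ge0$, and $S$ is feasible only if
$b(S)=\sum_{i\in S}b_i$ is at most a given $K\ge0$.

Setting all $p_i=0$ and making the penalties large turns RFL into the
Uncapacitated Facility Location problem (UFL). The budgeted version with
$f_i=0$, $b_i=1$ and $K=k$ is the \emph{reliable $k$-median} problem,
which contains $k$-median in the same way.

Both failure-free problems are well understood. Under standard complexity
assumptions UFL has no ratio below $1.463$~\cite{GK99}, and $k$-median
has none below $1+2/e$~\cite{JMS02}. Li~\cite{Li13} obtained ratio
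$1.488$ for UFL, and recent preprints announce algorithms at the
approximation thresholds of the two problems~\cite{HMM26,OAI26}.

One way to guard against failures is to connect each client to a
prescribed number of facilities. For this fault-tolerant version of UFL,
Guha, Meyerson and Munagala~\cite{GMM03} gave ratio $2.408$, even when a
client weighs its successive connections by a non-increasing sequence.
Byrka, Srinivasan and Swamy~\cite{BSS10} reached $1.7245$ for equal
weights, and Yan and Chrobak~\cite{YC15} reached $1.575$ when a site may
hold many facilities. Hajiaghayi~\emph{et al.}~\cite{HHLLS16} obtained
ratio $93$ for fault-tolerant $k$-median, and Byrka, Skowron and
Sornat~\cite{BSS18} carried it over to non-increasing weights. In all
these models one facility is as good a backup as another at the same
distance.

Location with random failures goes back to Drezner~\cite{Dre87}. Snyder
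and Daskin~\cite{SD05} studied the expected-cost objective with a common
failure probability. Site-dependent probabilities were treated by Berman,
Krass and Menezes~\cite{BKM07} for $k$-median, and by Cui, Ouyang and
Shen~\cite{COS10} and Aboolian, Cui and Shen~\cite{ACS13} for facility
location, mainly through structural results, heuristics and exact
methods. The work closest to ours is that of Shen, Zhan and
Zhang~\cite{SZZ11}, who gave heuristics for general RFL and a
$4$-approximation algorithm for the case of equal $p_i$. In that case a
client uses its $t$-th nearest open facility with a probability that
depends only on $t$. Penalties aside, this is a weighted fault-tolerant
problem of the kind solved in~\cite{GMM03,BSS18}. With unequal $p_i$ the
weights depend on the solution, and we know of no earlier constant ratio
for either RFL or reliable $k$-median. Embedding the metric into a random
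tree~\cite{FRT04} would lose a logarithmic factor.

\smallskip

We show that both problems have constant-ratio algorithms for arbitrary
failure probabilities. The ratio is $2.63$ for RFL and $9.29$ for
budgeted RFL, and the budget is never exceeded.

Our partitioning step resembles the \emph{adaptive partitioning} of Yan and
Chrobak~\cite{YC15}. They split each client into demands and scan the
demands in the order of a cost estimate. Some demands become primary and
have disjoint neighborhoods. Every other demand is assigned to an
overlapping primary demand whose estimate is no worse than its own. Their
estimates come from an optimal fractional solution, and for RFL the
obvious fractional model is of no use. If opening a fraction $y_i$ of
site $i$ gives failure probability $p_i^{y_i}$, then a very reliable site
can be bought almost for free. For one site with $f_i=1$ and one
co-located client with $w_j=\pi_j=1$, the optimum is at least $1$, whereas
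$\min_y(y+p_i^{y})$ tends to $0$ with $p_i$.

We therefore take the estimates themselves as variables. In
Section~\ref{sec:linear} we create one demand for each ball around a
client, with a variable for the probability that this ball contains no
survivor. In Section~\ref{sec:partition} we partition the instance
according to an arbitrary guess of these variables. The primary
neighborhoods then form a laminar family, that is, a tree. In
Section~\ref{sec:reduction} we show that solving the tree instance either
solves the original one or refutes the guess, so the ellipsoid method can
search for a good guess. Section~\ref{sec:rcut} solves the tree instances
and obtains ratio $9.29$. Section~\ref{sec:raug} lowers the ratio to
$2.63$ when there is no budget, and Section~\ref{sec:ext} extends both
results to some correlated failures.

Several ingredients are borrowed. Laminar families are built
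for fault-tolerant problems in~\cite{BSS10,HHLLS16}, and we follow the
latter in letting a ball absorb the smaller sets that it meets. Rounding
distances to a randomly shifted geometric sequence is used by
Krishnaswamy, Li and Sandeep~\cite{KLS18}. Running a rounding procedure
inside the ellipsoid method goes back to Carr~\emph{et
al.}~\cite{CFLP00}, and Chakrabarty and Negahbani~\cite{CN19} combined it
with greedy clustering and dynamic programming for center problems. Our
dynamic program trims its lists in the manner of Ibarra and
Kim~\cite{IK75}. Section~\ref{sec:raug} is the cost scaling and greedy
augmentation of~\cite{GK99,CG05,MYZ06}.

In short, the paper makes two contributions. It establishes constant
approximability for site-dependent failure probabilities. It also gives a
reduction from general metrics to trees that loses only a constant factor
and uses just one property of the failure model, namely that extra
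facilities never hurt.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Linear Formulation}\label{sec:linear}

We work with budgeted RFL, since RFL is the case where all $b_i=0$. Let
$B(j,\rho)=\{i\in\sites: d_{ij}\le\rho\}$, and for $X\subseteq\sites$ let
\[
 g(X)=\prod_{i\in X}p_i
\]
be the probability that all of $X$ fails. We have
$d(j,\widetilde S)>\rho$ exactly when all of $S\cap B(j,\rho)$ fails.
Hence
\begin{equation}\label{eq:integral}
 C(S)=\sum_{j\in\clients}w_j\int_0^{\pi_j}g\bigl(S\cap B(j,\rho)\bigr)\,d\rho .
\end{equation}
Up to the end of Section~\ref{sec:reduction} we use only
(\ref{eq:integral}) and the following property.
\begin{description}
\item{(G)} The function $g$ takes values in $[0,1]$, satisfies
 $g(\emptyset)=1$, and does not increase when elements are added. Its
 values are rational and can be computed exactly in polynomial time.
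\end{description}

\paragraph{Demands and levels.}
Fix a client $j$, and let $\rho_1<\dots<\rho_m$ be the distinct values of
$d_{ij}$, $i\in\sites$. We split $j$ into $m$ \emph{demands}. The $t$-th
demand $\nu$ of $j$ has \emph{radius} $\rho_\nu=\rho_t$ and
\emph{neighborhood} $N(\nu)=B(j,\rho_t)$, which is not empty. We write
$\nu\in j$.

The rest of the construction depends on a parameter $\theta>0$. For
$\rho>0$ let $\ell(\rho)$ be the least number of the form $\theta5^s$,
$s\in\mathbb Z$, that is at least $\rho$, and let $\ell(0)=0$. The
\emph{level} of a demand $\nu$ is $\ell(\rho_\nu)$. Define
\[
 h(\rho)=\rho+\tfrac{10}{3}\,\ell(\rho).
\]
This is an increasing function. A demand of radius $\rho$ will be served
within distance $h(\rho)$.

\paragraph{The objective.}
For a client $j$ with radii $\rho_1<\dots<\rho_m$, put
\[
 u_{j,t}=w_j\min\{\pi_j,h(\rho_t)\}\quad(1\le t\le m),\qquad
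 u_{j,m+1}=w_j\pi_j .
\]
The $t$-th demand $\nu$ of $j$ gets the weight
$\omega_\nu=u_{j,t+1}-u_{j,t}\ge0$. Let $U=\sum_j u_{j,1}$.

A \emph{guess} is a vector $x=(\varphi,(z_\nu)_\nu)$, with one coordinate
for the opening cost and one for each demand. Its coordinates may be any
real numbers. The correct guess for a set $S$ is the vector $x^S$ with
$\varphi=f(S)$ and $z_\nu=g(S\cap N(\nu))$. Our objective is the affine
function
\[
 \Lambda(x)=\varphi+U+\sum_\nu\omega_\nu z_\nu .
\]
The two lemmas below relate it to the true cost.

\begin{lemma}\label{lem:upper}
Suppose that for every client $j$ and demand $\nu\in j$ we are given a
set $A(\nu)\subseteq B(j,h(\rho_\nu))$. Then every $S\subseteq\sites$
satisfies
$C(S)\le U+\sum_\nu\omega_\nu\,g(S\cap A(\nu))$.
\end{lemma}

\begin{proof}
Fix $j$, and cut the range of its integral in (\ref{eq:integral}) at the
points $\min\{\pi_j,h(\rho_t)\}$, $t=1,\dots,m$. The piece before the
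first point contributes at most $u_{j,1}$, as $g\le1$. Consider the piece
that starts at the $t$-th point, and let $\nu$ be the $t$-th demand of
$j$. The length of this piece, multiplied by $w_j$, is $\omega_\nu$. If
the length is positive, then every $\rho$ in the piece is at least
$h(\rho_\nu)$, so $A(\nu)\subseteq B(j,\rho)$. By (G), the piece
contributes at most $\omega_\nu g(S\cap A(\nu))$.
\end{proof}

Let $\Theta$ consist of $1$ and all positive distances $d_{ij}$, and let
\[
 \alpha=1+\frac{10}{3}\cdot\frac{4}{\ln5}<9.2845 .
\]

\begin{lemma}\label{lem:shift}
For every $S\subseteq\sites$ there is $\theta\in\Theta$ for which
$\Lambda(x^S)\le f(S)+\alpha\,C(S)$.
\end{lemma}

\begin{proof}
Fix $j$. Let $g_0=1$ and $g_t=g(S\cap B(j,\rho_t))$ for $1\le t\le m$.
By (G) this sequence is non-increasing. The contribution of $j$ to
$\Lambda(x^S)$ is
\begin{equation}\label{eq:parts}
 u_{j,1}+\sum_{t=1}^m(u_{j,t+1}-u_{j,t})\,g_t
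 \;=\;\sum_{t=1}^m(g_{t-1}-g_t)\,u_{j,t}+g_m\,w_j\pi_j .
\end{equation}
By (\ref{eq:integral}), the contribution of $j$ to $C(S)$ is the same
expression with $w_j\min\{\pi_j,\rho_t\}$ in place of $u_{j,t}$, for
$t\le m$.

First take $\theta=5^Y$, with $Y$ uniform in $[0,1)$. For $\rho>0$ the
ratio $\ell(\rho)/\rho$ has the same distribution as $5^Y$, and its mean
is $4/\ln5$. So $\Exp[h(\rho)]=\alpha\rho$, which also holds for
$\rho=0$. It follows that
$\Exp[u_{j,t}]\le w_j\min\{\pi_j,\alpha\rho_t\}\le\alpha\,w_j\min\{\pi_j,\rho_t\}$.
The coefficients on the right of (\ref{eq:parts}) are non-negative, so
the required inequality holds in expectation, and hence for some
$\theta$.

It remains to move $\theta$ into $\Theta$. If all distances are zero,
$\theta$ plays no role. Otherwise let $\lambda\le1$ be the maximum of
$d_{ij}/\ell(d_{ij})$ over the positive distances, and replace $\theta$
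by $\lambda\theta$. Each number $\lambda\ell(d_{ij})$ is at least
$d_{ij}$, so no level increases, and by (\ref{eq:parts}) neither does
$\Lambda(x^S)$. The distance attaining the maximum is now of the form
$\lambda\theta5^s$. Taking this distance as the parameter gives the same
function $\ell$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Adaptive Partitioning}\label{sec:partition}

Fix $\theta$ and a guess $x=(\varphi,(z_\nu)_\nu)$. We will choose a set
$P$ of \emph{primary demands}, give each $\kappa\in P$ an \emph{extended
neighborhood} $\barN(\kappa)\subseteq\sites$, and assign each demand
$\nu$ to a primary demand $\kappa(\nu)$. The outcome has the following
properties.

\begin{description}
\item{(NB)} \emph{Neighborhoods.} $N(\kappa)\subseteq\barN(\kappa)$ for
 each $\kappa\in P$.
\item{(LA)} \emph{Laminarity.} Any two sets $\barN(\kappa)$,
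 $\barN(\kappa')$ are disjoint, or one contains the other.
\item{(AS)} \emph{Assignment.} For each client $j$ and demand $\nu\in j$,
 \begin{enumerate}
 \item $z_{\kappa(\nu)}\le z_\nu$, and
 \item $\barN(\kappa(\nu))\subseteq B(j,h(\rho_\nu))$.
 \end{enumerate}
\end{description}

Thus each demand can exchange its neighborhood for a nearby set that,
according to the guess, is at least as likely to contain a survivor.
In~\cite{YC15}, demands of one client must be kept apart so that they
reach different facilities. Here they may share facilities, because
Lemma~\ref{lem:upper} allows the sets $A(\nu)$ to overlap. In exchange we
need (LA) to hold across all levels.

\paragraph{Implementation.}
We maintain a partition of $\sites$ into \emph{blocks} and process the
levels from the lowest up; see Pseudocode~\ref{alg:part}. The blocks stay
fixed while a level is processed and are merged when it ends. The running
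time is clearly polynomial.

\begin{algorithm}[ht]
\caption{Adaptive partitioning for a guess $x$}\label{alg:part}
\begin{algorithmic}[1]
\State $P\gets\emptyset$, and make every site a block by itself
\For{each level $L$ that has a demand, in increasing order}
  \For{each demand $\nu$ of level $L$, in non-decreasing order of $z_\nu$}
    \State $\barN(\nu)\gets$ the union of all blocks that intersect $N(\nu)$
    \If{$\barN(\nu)\cap\barN(\kappa)\ne\emptyset$ for some $\kappa\in P$ of level $L$}
      \State $\kappa(\nu)\gets\kappa$
    \Else
      \State add $\nu$ to $P$ and set $\kappa(\nu)\gets\nu$
    \EndIf
  \EndFor
  \For{each $\kappa\in P$ of level $L$}
    \State merge the blocks contained in $\barN(\kappa)$ into one block
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\paragraph{Example.}
Place sites at the points $0,2,4,8$ of a line and clients at $1,3,6$.
We name each by its position, and write $(j,\rho)$ for the demand of $j$
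with radius $\rho$. Let $\theta=1$, let all $p_i=1/2$, and take the guess
$x^S$ for $S=\{4,8\}$. Break ties in favor of the smaller radius.

Level $1$ has the demands $(3,1)$ and $(1,1)$, with neighborhoods
$\{2,4\}$ and $\{0,2\}$ and values $1/2$ and $1$. The first becomes
primary and the second is assigned to it. The blocks are now $\{0\}$,
$\{2,4\}$ and $\{8\}$. At level $5$ the first demand is $(6,2)$, with
neighborhood $\{4,8\}$ and value $1/4$. This neighborhood cuts the block
$\{2,4\}$, so it is extended to $\{2,4,8\}$. The other four demands of
level $5$ intersect this set and are assigned to $(6,2)$. At level $25$
the demand $(6,6)$ becomes primary and $(1,7)$ is assigned to it. The
resulting family is $\{2,4\}\subset\{2,4,8\}\subset\{0,2,4,8\}$.

\paragraph{Correctness.}
Property (NB) is immediate from Line~4, and (AS.1) from the order in
Line~3. As for (LA), the extended neighborhoods of primary demands of one
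level are disjoint by Line~5. Each of them becomes a block in Line~10,
and blocks are never split. An extended neighborhood of a higher level is
a union of blocks, so it either contains this set or avoids it. The last
property requires a bound on diameters.

\begin{lemma}\label{lem:diam}
Property {\rm(AS.2)} holds.
\end{lemma}

\begin{proof}
We claim that when level $L$ begins, all blocks have diameter at most
$\frac23L$, and that $\barN(\kappa)$ has diameter at most $\frac{10}3L$
for each primary demand $\kappa$ of level $L$.

The first statement is true at the lowest level, where the blocks are
single sites. Assume that it is true at level $L$. Any two sites of
$N(\kappa)$ are within distance $2\rho_\kappa\le2L$ of each other, and
each site of $\barN(\kappa)$ shares a block with a site of $N(\kappa)$.
So the diameter of $\barN(\kappa)$ is at most
$\frac23L+2L+\frac23L=\frac{10}3L$. The next level $L'$ satisfies
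$L'\ge5L$. Thus, when it begins, all blocks have diameter at most
$\frac{10}3L\le\frac23L'$. The claim follows by induction.

Now let $\nu\in j$ have level $L$, and let $\kappa=\kappa(\nu)$. The sets
$\barN(\nu)$ and $\barN(\kappa)$ intersect and are unions of blocks of
the same partition, so they have a block in common. Every block in
$\barN(\nu)$ intersects $N(\nu)$. Hence $\barN(\kappa)$ contains a site
within distance $\rho_\nu$ of $j$. By the claim, all of $\barN(\kappa)$
is within distance $\rho_\nu+\frac{10}3L=h(\rho_\nu)$ of $j$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to Tree Instances}\label{sec:reduction}

A \emph{tree instance} has the same sites, opening costs, budget and
function $g$ as the original instance. In place of the clients and the
metric, it has a laminar family $\calL$ of non-empty subsets of $\sites$,
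with coefficients $a_A\ge0$ for $A\in\calL$. The task is to find a
feasible set $S$ minimizing
\[
 f(S)+\sum_{A\in\calL}a_A\,g(S\cap A).
\]

Suppose that we run Pseudocode~\ref{alg:part} on a guess $\hatx$. With
the resulting assignment $\kappa(\cdot)$, define
\begin{align*}
 T_{\hatx}(S)&=f(S)+U+\sum_\nu\omega_\nu\,g\bigl(S\cap\barN(\kappa(\nu))\bigr),\\
 \Lambda_{\hatx}(x)&=\varphi+U+\sum_\nu\omega_\nu\,z_{\kappa(\nu)} .
\end{align*}
By (LA), $T_{\hatx}$ is the objective of a tree instance plus the
constant $U\ge0$. The function $\Lambda_{\hatx}$ is affine in
$x=(\varphi,(z_\nu)_\nu)$ and has non-negative coefficients. In both
functions the coefficients are sums of weights $\omega_\nu$, so their
encoding length is polynomial whatever $\hatx$ is.

\begin{lemma}\label{lem:sandwich}
For every guess $\hatx$ and every $S\subseteq\sites$ we have
\begin{description}
\item{\rm(a)} $\cost(S)\le T_{\hatx}(S)\le\Lambda_{\hatx}(x^S)$, and
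\item{\rm(b)} $\Lambda_{\hatx}(\hatx)\le\Lambda(\hatx)$.
\end{description}
\end{lemma}

\begin{proof}
The first inequality in (a) is Lemma~\ref{lem:upper} with
$A(\nu)=\barN(\kappa(\nu))$, which is allowed by (AS.2). The second holds
because $g(S\cap\barN(\kappa))\le g(S\cap N(\kappa))$, by (NB) and (G).
Part (b) follows from (AS.1) and $\omega_\nu\ge0$.
\end{proof}

If we knew the correct guess for an optimal set,
Lemmas~\ref{lem:shift} and~\ref{lem:sandwich} would reduce the problem to
a single tree instance. To search for a guess that is good enough, we use
the central-cut ellipsoid method~\cite[Theorem~3.2.1]{GLS88} in the
following form.

\begin{description}
\item{(EL)} The method is given a dimension $D$ and rationals
 $R,\eta>0$. It generates a sequence of points $\hatx\in\mathbb Q^D$, and
 each point is answered by a rational closed half-space that has $\hatx$
 on its boundary. The number of points and their encoding lengths are
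 polynomial in $D$ and in the encoding lengths of $R$ and $\eta$, and the
 running time is polynomial in these and in the lengths of the answers.
 When the method stops, no cube of side $\eta$ in the ball of radius $R$
 around the origin is contained in all the half-spaces.
\end{description}

To obtain (EL) from the cited theorem, run the method with volume
threshold $\eta^D/2$. If some cube lay in all the half-spaces, the
answers would be valid separation answers for it. The method would then
enclose the cube in an ellipsoid of smaller volume, which is impossible.

\begin{theorem}\label{thm:reduction}
Let $g$ satisfy {\rm(G)}, and fix rationals $\beta\ge1$ and
$0<\varepsilon<1$. Suppose that $\calA$ is a polynomial-time
$\beta$-approximation algorithm for tree instances. Then in polynomial
time we can compute a feasible set $S$ such that every feasible set $S^*$
satisfies
\[
 \cost(S)\le(\beta+\varepsilon)\bigl(f(S^*)+\alpha\,C(S^*)\bigr).
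\]
\end{theorem}

\begin{proof}
For each $\theta\in\Theta$ we run the ellipsoid method in the space of
guesses, whose dimension $D$ is one more than the number of demands.

We first set its parameters. Both $\cost(S)$ and $\Lambda(x^S)$ are sums
of non-negative terms of polynomial encoding length. So we can compute a
rational $\gamma\in(0,1]$ of polynomial length such that, for all $S$,
each of these two numbers is either $0$ or at least $\gamma$. Let
\[
 W=1+\sum_\nu\omega_\nu,\qquad
 \eta=\frac{\varepsilon\gamma}{\beta W},\qquad
 R=f(\sites)+2D .
\]

Given a point $\hatx$, we run Pseudocode~\ref{alg:part} on it and apply
$\calA$ to the resulting tree instance. This gives a feasible set
$\hat S$ with $T_{\hatx}(\hat S)\le\beta\,T_{\hatx}(S')$ for all feasible
$S'$. We record $\hat S$ and answer as follows.
\begin{description}
\item{\underline{Case 1}:} $T_{\hatx}(\hat S)>\beta\Lambda_{\hatx}(\hatx)$.
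 The answer is $\{x:\Lambda_{\hatx}(x)\ge\Lambda_{\hatx}(\hatx)\}$.
\item{\underline{Case 2}:} $T_{\hatx}(\hat S)\le\beta\Lambda_{\hatx}(\hatx)$.
 The answer is $\{x:\Lambda(x)\le\Lambda(\hatx)\}$.
\end{description}
Both answers are proper half-spaces, because the coefficient of $\varphi$
is $1$. The output $S$ is the cheapest set recorded in any of the runs.
By (EL), the running time is polynomial.

To bound $\cost(S)$, fix a feasible $S^*$ and consider the run with the
value of $\theta$ that Lemma~\ref{lem:shift} provides for $S^*$. Let
$x^*=x^{S^*}$ and $Q=x^*+[0,\eta]^D$. Since $\eta\le1$, the cube $Q$ lies
in the ball of radius $R$. By (EL), the answer to some point $\hatx$
misses a point $x\in Q$.

This answer cannot come from Case~1. In that case
Lemma~\ref{lem:sandwich}(a) would give
\[
 \beta\Lambda_{\hatx}(\hatx)<T_{\hatx}(\hat S)\le\beta\,T_{\hatx}(S^*)
 \le\beta\Lambda_{\hatx}(x^*)\le\beta\Lambda_{\hatx}(x),
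\]
where the last step uses $x\ge x^*$ and the signs of the coefficients. So
$x$ would belong to the half-space.

The answer thus comes from Case~2, and
$\Lambda(\hatx)<\Lambda(x)\le\Lambda(x^*)+\eta W$. Using both parts of
Lemma~\ref{lem:sandwich}, we obtain
\[
 \cost(S)\le\cost(\hat S)\le T_{\hatx}(\hat S)
 \le\beta\Lambda_{\hatx}(\hatx)\le\beta\Lambda(\hatx)
 \le\beta\Lambda(x^*)+\varepsilon\gamma .
\]
If $\Lambda(x^*)=0$, then $\cost(S)<\gamma$, and so $\cost(S)=0$.
Otherwise $\gamma\le\Lambda(x^*)$. Either way,
$\cost(S)\le(\beta+\varepsilon)\Lambda(x^*)$, and the choice of $\theta$
completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algorithm~{\RCUT} with Ratio $9.29$}\label{sec:rcut}

We now return to $g(X)=\prod_{i\in X}p_i$ and solve tree instances almost
optimally. The part of a solution that lies in a set $A\in\calL$ affects
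the rest only through its size and its failure probability, which
suggests dynamic programming.

\paragraph{Algorithm~{\RCUT}.}
The algorithm is that of Theorem~\ref{thm:reduction}, with
$\varepsilon=1/4000$, $\beta=1+\varepsilon$, and the following procedure
as $\calA$.

Add sets with coefficient $0$ to $\calL$ until it contains $\sites$ and
all singletons, and every other set is the disjoint union of two
\emph{children} in $\calL$. (If $n>1$, the set $\sites$ has two children
as well.) For $A\in\calL$ and $X\subseteq A$ let
\[
 v_A(X)=f(X)+\sum_{A'\in\calL,\;A'\subseteq A}a_{A'}\,g(X\cap A').
\]
The objective of the tree instance is $v_{\sites}$. Let
$\tau=\varepsilon/(2n)$, and divide the non-negative numbers into
\emph{buckets}, namely $\{0\}$ and the intervals
$[(1+\tau)^s,(1+\tau)^{s+1})$ for $s\in\mathbb Z$.

Working from the leaves up, we compute a list $\calX_A$ of subsets of
each $A\in\calL$. For $A=\{i\}$ the list consists of $\emptyset$ and
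$\{i\}$. If $A$ has children $A_1,A_2$, we form all unions
$Y=X_1\cup X_2$ with $X_1\in\calX_{A_1}$ and $X_2\in\calX_{A_2}$. We
group these sets by the bucket of $g(Y)$ and the bucket of $v_A(Y)$, and
from each group we keep one set of minimum size $b(Y)$. At the end we
return the feasible member of $\calX_{\sites}$ with the least value of
$v_{\sites}$.

\paragraph{Analysis.}
The non-zero values of $g$ and $v_A$ have polynomial encoding length, so
they fall into polynomially many buckets. The lists therefore have
polynomial length, and the procedure runs in polynomial time.

\begin{lemma}\label{lem:dp}
For every $A\in\calL$ and $X\subseteq A$ there is $X'\in\calX_A$ with
\[
 b(X')\le b(X),\qquad
 g(X')\le(1+\tau)^{|A|-1}g(X),\qquad
 v_A(X')\le(1+\tau)^{|A|-1}v_A(X).
\]
\end{lemma}

\begin{proof}
If $A$ is a singleton, take $X'=X$. Otherwise let $A_1,A_2$ be the
children of $A$, and let $X_1',X_2'$ be the sets given by induction for
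$X\cap A_1$ and $X\cap A_2$. Put $Y=X_1'\cup X_2'$. Then $b(Y)\le b(X)$,
and
\[
 g(Y)=g(X_1')\,g(X_2')\le(1+\tau)^{|A_1|-1+|A_2|-1}g(X)=(1+\tau)^{|A|-2}g(X).
\]
We also have $v_A(Y)=v_{A_1}(X_1')+v_{A_2}(X_2')+a_A\,g(Y)$. Since
$|A_1|,|A_2|\le|A|-1$, each of the three terms is at most
$(1+\tau)^{|A|-2}$ times the corresponding term of $v_A(X)$. Let $X'$ be
the set kept from the group of $Y$. Then $b(X')\le b(Y)$, and the values
of $g$ and $v_A$ at $X'$ are at most $1+\tau$ times those at $Y$.
\end{proof}

\begin{theorem}\label{thm:budget}
Algorithm~{\RCUT} runs in polynomial time and returns a feasible set $S$
such that
\[
 \cost(S)\le1.0005\,f(S^*)+9.2892\,C(S^*)
\]
for every feasible set $S^*$. In particular, it is a $9.29$-approximation
algorithm for budgeted RFL and for reliable $k$-median.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:dp} to $A=\sites$ and an optimal solution of the
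tree instance. The resulting member of $\calX_{\sites}$ is feasible, and
its value is within a factor
$(1+\tau)^n\le e^{\varepsilon/2}\le1+\varepsilon=\beta$ of the optimum.
So Theorem~\ref{thm:reduction} applies, with $\beta+\varepsilon=1.0005$.
Finally, $1.0005\,\alpha<9.2892$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algorithm~{\RAUG} with Ratio $2.63$}\label{sec:raug}

Algorithm~{\RCUT} loses almost nothing on the opening cost. When there is
no budget, we can spend more on facilities in order to reduce the loss on
the service cost. The method for doing so is known from
UFL~\cite{GK99,CG05,MYZ06}. We include its analysis to show that it
remains valid in the presence of failures.

\paragraph{Algorithm~{\RAUG}.}
Let $\delta=5.09$. Multiply all opening costs by $\delta$ and run
Algorithm~{\RCUT}, obtaining a set $S_0$. Then restore the original costs
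and start from $S=S_0$. For $i\notin S$ let
$\Delta_i(S)=C(S)-C(S\cup\{i\})$. As long as some site $i\notin S$ has
$\Delta_i(S)>f_i$, add to $S$ such a site with the least ratio
$f_i/\Delta_i(S)$. There are at most $n$ of these steps.

\paragraph{Analysis.}
Fix an optimal set $S^*$, and let $F^*=f(S^*)$ and $C^*=C(S^*)$. For
$i\notin X$ we have $g(X)-g(X\cup\{i\})=(1-p_i)\,g(X)$, which does not
increase as $X$ grows. In other words, $g$ is supermodular. By
(\ref{eq:integral}), $C$ is supermodular and non-increasing as well.
Therefore every $S$ satisfies
\begin{equation}\label{eq:super}
 C(S)-C^*\le C(S)-C(S\cup S^*)\le\sum_{i\in S^*\setminus S}\Delta_i(S).
\end{equation}

\begin{lemma}\label{lem:greedy}
The final set $S$ satisfies
\[
 \cost(S)\le f(S_0)+\frac{C(S_0)}{\delta}+F^*\ln\delta+\Bigl(1-\frac1\delta\Bigr)C^* .
\]
\end{lemma}

\begin{proof}
Fix any $\Phi>F^*$. Define $\psi(\xi)=\xi$ for $\xi\le\Phi$ and
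$\psi(\xi)=\Phi+\Phi\ln(\xi/\Phi)$ for $\xi>\Phi$. This function is
concave and differentiable. We claim that no step increases the potential
$f(S)+\psi(C(S)-C^*)$.

Consider a step that adds $i$ to $S$, and let $\xi=C(S)-C^*$. We first
show that $f_i\le\psi'(\xi)\Delta_i(S)$. If $\xi\le\Phi$, then
$\psi'(\xi)=1$, and this holds by the rule of the algorithm. Suppose that
$\xi>\Phi$. The sites of $S^*\setminus S$ have total opening cost below
$\Phi$, and by (\ref{eq:super}) their values $\Delta_o(S)$ add up to at
least $\xi$. So one of them, $o$, has $f_o<(\Phi/\xi)\Delta_o(S)$. As
$\Phi/\xi<1$, site $o$ is a candidate in this step, and hence
$f_i/\Delta_i(S)<\Phi/\xi=\psi'(\xi)$. In both cases concavity gives
\[
 f_i\le\psi'(\xi)\Delta_i(S)\le\psi(\xi)-\psi\bigl(\xi-\Delta_i(S)\bigr),
\]
which proves the claim.

When the algorithm stops, $\Delta_i(S)\le f_i$ for all $i\notin S$. By
(\ref{eq:super}) we then have $C(S)-C^*\le F^*<\Phi$, so the potential
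equals $\cost(S)-C^*$. Thus
\[
 \cost(S)-C^*\le f(S_0)+\psi\bigl(C(S_0)-C^*\bigr).
\]
The tangent to $\psi$ at $\delta\Phi$ gives
$\psi(\xi)\le\xi/\delta+\Phi\ln\delta$ for all $\xi$. We substitute this
bound and let $\Phi$ decrease to $F^*$.
\end{proof}

\begin{theorem}\label{thm:rfl}
Algorithm~{\RAUG} is a $2.63$-approximation algorithm for RFL.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:budget}, applied to the scaled costs, gives
$\delta f(S_0)+C(S_0)\le1.0005\,\delta F^*+9.2892\,C^*$. We divide by
$\delta$ and use Lemma~\ref{lem:greedy} to get
\[
 \cost(S)\le(1.0005+\ln\delta)\,F^*+\Bigl(1+\frac{8.2892}{\delta}\Bigr)C^*
 \le2.628\,F^*+2.629\,C^*. \qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Correlated Failures and Multiple Connections}\label{sec:ext}

Theorem~\ref{thm:reduction} makes no independence assumption, so it
applies to richer models too. Suppose that one of $M$ \emph{regimes} is
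drawn first, regime $s$ with a given probability $\lambda_s$, and that
the sites then fail independently with probabilities $p_{is}$. Suppose
also that every client needs $r$ working facilities. Client $j$ pays
$w_j$ times the average, over $t=1,\dots,r$, of the smaller of $\pi_j$
and the distance to its $t$-th nearest survivor. This distance is
$\infty$ if there are fewer than $t$ survivors.

\begin{theorem}\label{thm:ext}
For all fixed $M$ and $r$, this model has a $2.63$-approximation
algorithm, and its budgeted version has a $9.29$-approximation algorithm.
\end{theorem}

\begin{proof}
The $t$-th nearest survivor is farther than $\rho$ from $j$ exactly when
$|\widetilde S\cap B(j,\rho)|<t$. Averaging over $t$ shows that
(\ref{eq:integral}) holds with
\[
 g(X)=\Exp\bigl[\max\{0,\,1-|\widetilde X|/r\}\bigr],
\]
where $\widetilde X$ is the set of survivors in $X$. For $0\le t<r$ let
$\sigma_{s,t}(X)$ be the probability that $|\widetilde X|=t$ in regime
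$s$. For disjoint sets $X_1,X_2$ and for any set $X$ we have
\[
 \sigma_{s,t}(X_1\cup X_2)=\sum_{t'=0}^{t}\sigma_{s,t'}(X_1)\,\sigma_{s,t-t'}(X_2),
 \qquad
 g(X)=\sum_{s,t}\lambda_s\Bigl(1-\frac tr\Bigr)\sigma_{s,t}(X).
\]
Hence $g$ can be computed in polynomial time, and it satisfies (G).

In the dynamic program, we now group the sets $Y$ by the buckets of
$v_A(Y)$ and of all $Mr$ numbers $\sigma_{s,t}(Y)$. For fixed $M$ and $r$
the lists still have polynomial length. Lemma~\ref{lem:dp} holds with the
inequality for $g$ replaced by the same inequality for each
$\sigma_{s,t}$. Indeed, in its inductive step the first formula above
gives $\sigma_{s,t}(Y)\le(1+\tau)^{|A|-2}\sigma_{s,t}(X)$, the second
then gives $g(Y)\le(1+\tau)^{|A|-2}g(X)$, and the rest is unchanged. So
Theorem~\ref{thm:budget} carries over.

Finally, for each fixed set $Z$ of working sites, the function
$X\mapsto\max\{0,1-|X\cap Z|/r\}$ is supermodular, and therefore so is
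its expectation $g$. This gives (\ref{eq:super}), and with it
Theorem~\ref{thm:rfl}.
\end{proof}

Some restriction on the correlations is necessary. Given an instance of
Set Cover, create a site for each set and an equally likely regime for
each element. Let $p_{is}=0$ if set $i$ contains element $s$, and
$p_{is}=1$ otherwise. Put all sites and a single client at one point, with
$r=w_j=\pi_j=1$ and no opening costs. Then $k$ sites can achieve cost $0$
exactly when $k$ sets form a cover. So if $M$ is part of the input, the
budgeted problem has no finite ratio unless $\mathsf P=\mathsf{NP}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final Comments}

We have shown that site-dependent failure probabilities do not take
facility location or $k$-median out of the class of problems with
constant ratios. The best possible constants are still unknown. The lower
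bounds inherited from the failure-free problems are $1.463$ and $1+2/e$,
against our $2.63$ and $9.29$. Any partitioning that satisfies (NB), (LA)
and (AS) with a smaller function $h$ would improve both upper bounds. It
would also be useful to replace the ellipsoid method by a combinatorial
search.

Our partitioning relies on all clients judging a set of facilities by the
same function $g$, since this lets a single number rank the demands. It
does not handle the combination of site-dependent failures with
client-dependent requirements $r_j$, which would generalize both RFL and
fault-tolerant facility location. Nor does it handle the model
of~\cite{COS10}, where each client commits in advance to a short list of
backups. We leave the constant approximability of these two problems
open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
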